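# Exact Rates for Dimension-Scaled Gaussian Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiplying the lengthscale prior of a standard Gaussian process by the square root of the dimension has changed practice in high-dimensional Bayesian optimisation, but its statistical effect has not been quantified. We determine the predictive risk of the resulting hierarchical model in random design regression, for $\beta$-smooth functions of $s$ out of $d$ variables. If the inverse lengthscales are independent with scale $\tau$ and $v=d\tau^2$ is bounded, the worst-case average Kullback–Leibler risk equals
$$n^{-\frac{2\beta}{2\beta+s}}+\min\Big\{\frac dn,\Big(\frac{v^2}{nd}\Big)^{\frac{2\beta}{6\beta+s}}\Big\}$$
up to subpolynomial factors. Once $v$ exceeds a multiple of $\log n$, the second term becomes $\min(d/n,1)$. Square-root scaling is therefore critical for consistency, and it is minimax in every dimension if and only if $\beta\le s/4$. We identify the largest scale that is minimax for all $\beta$. We also show that predictions can be minimax while the posterior contracts at no polynomial rate.

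## 1. Introduction

The most common form of Gaussian process (GP) regression uses a squared-exponential kernel with one lengthscale per coordinate, an amplitude and a noise variance [17]. In fixed dimension its frequentist behaviour is well understood: random lengthscales give adaptation to smoothness [21] and to anisotropy [2]. When the dimension $d$ grows with the sample size $n$, theory and practice have followed different routes.

*Priors built for sparsity.* Spike-and-slab priors on the set of active variables attain the minimax rate for sparse functions [23] and can select variables consistently [13]; see [4] for a survey. The closest work to ours is by Castillo and Randrianarisoa [6]. They show that a continuous prior suffices if it makes sample paths almost constant along irrelevant coordinates. For a prior of fixed scale, their contraction rate carries an extra term of order $d/n$, up to logarithms. For polynomially large $d$ they remove this term with a horseshoe prior whose scale is below $d^{-2}n^{-1/2}$.

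*Dimension-scaled priors.* Hvarfner, Hellsten and Nardi [11] keep independent log-normal lengthscales and multiply them by $\sqrt d$, with no attempt to enforce sparsity. The method performs well with thousands of variables, including on low-dimensional functions embedded among irrelevant coordinates. Existing explanations concern the information gain at fixed lengthscales [11], vanishing gradients during fitting [16, 22], or which changes of lengthscale the likelihood can detect [20]. They give no rate of learning, and Doumont et al. [7] argue that the success of such methods is still not understood. The argument of [6] does not cover large $d$ here: the irrelevant coordinates carry a fixed fraction of the prior variance, and removing it costs a prior mass $e^{-cd}$.

This leaves two questions.

1. *Can a dimension-scaled GP learn a nonparametric function when $d\gg n$, and how fast?*
2. *Is $\sqrt d$ the right scaling?*

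We answer both for the fully Bayesian model, with uniform random design and sparse Hölder functions. Our contributions are the following.

1. We prove that the dimension-scaled prior learns at a polynomial rate in $n$, with a bound that depends on $d$ only through $\log d$. The variance due to irrelevant coordinates is absorbed by the noise parameter.
2. We prove matching lower bounds. They give the exact polynomial rate when $d$ and the prior scale are arbitrary powers of $n$. The rate is not monotone in $d$: square-root scaling is minimax in low and in very high dimension, and can be polynomially suboptimal in between. One shared scale parameter repairs this.
3. We show that for $d\ge n^2$ the posterior need not contract at any polynomial rate, although its predictions are minimax.

To our knowledge these are the first risk bounds, upper or lower, that apply to this prior when $d\ge n$. We do not treat adaptively chosen designs or optimised hyperparameters.

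Several ingredients have precedents. Comparing the prior with a process on the relevant coordinates is the approach of [6]. For fixed kernels, it is known that many weak directions act as a ridge penalty [8, 10, 14] and can produce non-monotone risk curves [15]. Bounding cumulative risk through the marginal likelihood follows [1, 18]. The main new difficulty is the lower bound, which must account for every way in which the posterior can use its $d+2$ hyperparameters.

Section 2 describes the model. Sections 3 and 4 state the upper and lower bounds, and Section 5 discusses them. Proofs are in Section 6. They use a bound on the marginal likelihood from Section 7 and four lemmas from the appendix.

*Notation.* Constants $c,C>0$ may depend on $\beta,s,L,\sigma_0$, on the prior laws of $A,\theta,\sigma^2$ below, and on fixed numbers $\Gamma\ge1$ and $\delta>0$. They never depend on $n,d,\tau$. We write $|\cdot|$ for the Euclidean norm and $g\otimes g$ for the kernel $g(x)g(x')$. For kernels or matrices, $K\succeq K'$ means that $K-K'$ is positive semidefinite.

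## 2. The dimension-scaled GP prior

We observe $Y_i=f_0(X_i)+\sigma_0\xi_i$ for $i\le n$. The $X_i$ have the uniform law $\mu$ on $[-1,1]^d$, the $\xi_i$ are standard normal, all are independent, and $\sigma_0>0$ is unknown.

### 2.1. Structural assumption

Fix $\beta,L>0$ and an integer $1\le s<d$. Let $\mathcal F$ be the class of functions $f_0(x)=g_0(x_S)$, where $|S|=s$ and $g_0$ has $\beta$-Hölder norm at most $L$ on $[-1,1]^s$. The prior does not use $S,s,\beta$ or $L$. Put
$$\varepsilon_n^2=n^{-\frac{2\beta}{2\beta+s}},\qquad \alpha=\frac{2\beta}{6\beta+s}.$$
The minimax risk over $\mathcal F$ in squared $L^2(\mu)$ loss is at least $c\varepsilon_n^2$, even if $S$ is known [19]. Not knowing $S$ adds a term of order $(\log d)/n$ [23].

### 2.2. The prior

Let $k_a(x,x')=\exp\{-\sum_ja_j^2(x_j-x_j')^2\}$. Given $\eta=(a,\theta,\sigma)$, the regression function $f$ has the centred Gaussian law $\Pi_\eta$ with covariance $\theta k_a$, and the noise variance is $\sigma^2$. The inverse lengthscales are
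$$a_j=\tau A_j,\qquad A_1,\dots,A_d\ \text{ i.i.d. copies of } A>0,$$
where $\tau>0$ is deterministic. We write $v=d\tau^2$. The variables $a,\theta,\sigma$ are independent, and $\Pi$ denotes the joint prior. For some $q\ge1$ and $C_0>0$ we assume:

- **(P1)** $\mathbb EA^4<\infty$, and $\Pi(t\le A\le2t)\ge\exp\{-C_0(1+|\log t|)^q\}$ for all $t>0$.
- **(P2)** $\theta$ satisfies the same lower bound for $t\le1$, and $\Pi(\theta>t)\le C_0e^{-t/C_0}$ for all $t>0$.
- **(P3)** $\sigma^2$ has a continuous positive density on $(0,\infty)$.

**Example.** The lengthscale prior of [11] has log-normal $A$ and $\tau=d^{-1/2}$, so $q=2$ and $v=1$. An unscaled prior has $\tau=1$ and $v=d$. Gamma laws satisfy (P2) and (P3). The variant with a fixed amplitude, which [11] prefers, is treated in Section 4.3.

### 2.3. Predictive risk

Let $P_{f,\sigma}$ be the law of the sample and $P_0=P_{f_0,\sigma_0}$. Define the marginal laws $M_\eta=\int P_{f,\sigma}\,d\Pi_\eta(f)$ and $M=\int M_\eta\,d\Pi(\eta)$. Let $\hat P_i(\cdot\mid x)$ be the posterior predictive law of a response at $x$ after $i$ observations. We study
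$$R_n(f_0)=\frac1n\sum_{i=1}^n\mathbb E_0\,\mathrm{KL}\big(N(f_0(X_i),\sigma_0^2),\hat P_{i-1}(\cdot\mid X_i)\big)=\frac1n\mathrm{KL}(P_0,M)$$
and $\bar R_n=\sup_{f_0\in\mathcal F}R_n(f_0)$. The second equality is the chain rule. Thus $R_n$ is the excess negative log predictive density, averaged over the run.

This risk controls point estimation. Clip the median of $\hat P_{i-1}(\cdot\mid x)$ to $[-L,L]$, and let $\hat f_n(x)$ be the average of these values over $i\le n$. Pinsker's inequality, applied to the half-line below the median, and Jensen's inequality give
$$\mathbb E_0\|\hat f_n-f_0\|_{L^2(\mu)}^2\le CR_n(f_0),\qquad\text{and hence}\qquad \bar R_n\ge c\varepsilon_n^2. \tag{1}$$

## 3. Main results I: irrelevant coordinates as noise

Let $\ell_n=\log(nd)+|\log\tau|$.

**Theorem 1 (upper bounds).** *Assume (P1)–(P3) and $n\ge3$. For every $d$ and $\tau$,*
$$\bar R_n\le C\Big\{\varepsilon_n^2\log^{s+1}n+\min\Big(1,\frac{d\ell_n^q}n\Big)\Big\}. \tag{2}$$
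*If $v\le\Gamma$, then also*
$$\bar R_n\le C\Big\{\varepsilon_n^2\log^{s+1}n+\Big(\frac{v^2}{nd}\Big)^\alpha+\frac{v^2}d+\frac{\ell_n^q}n\Big\}, \tag{3}$$
*and consequently*
$$\bar R_n\le C\ell_n^{\,q\vee(s+1)}\Big[\varepsilon_n^2+\min\Big\{\frac dn,\Big(\frac{v^2}{nd}\Big)^\alpha\Big\}\Big]. \tag{4}$$

The two terms of the minimum come from two sets of hyperparameters. In the first, all irrelevant $a_j$ are tiny, as in [6]. In the second they keep their typical prior values, and $\sigma^2$ decreases to compensate for the variance they add. This compensation improves as $d$ grows.

The exponent $\alpha$ comes from a balance of three terms in Theorem 6 below. If the relevant inverse lengthscales are of order $b$, the bias is $b^{-2\beta}$, representing the signal costs $b^s/(n\theta)$, and imperfect compensation costs $n\theta^2v^2/(db^s)$.

**Corollary 1 (square-root scaling).** *If $\tau=d^{-1/2}$, then for all $d$,*
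$$\bar R_n\le C(\log n)^{q\vee(s+1)}\Big(n^{-\frac{2\beta}{2\beta+s}}+n^{-\frac{4\beta}{8\beta+s}}\Big)+C\,\frac{(\log d)^q}n .$$

With log-normal lengthscales the model is thus consistent whenever $\log d=o(\sqrt n)$.

**Remark 1 (optimisation).** Draw $N$ fresh points from $\mu$ and let $\hat x$ maximise $\hat f_n$ among them. Then $f_0(\hat x)$ is within $2\max|\hat f_n-f_0|$ of the best candidate value, where the maximum runs over the candidates. By (1) and Hölder continuity,
$$\mathbb E[\max f_0-f_0(\hat x)]\le CN^{-(\beta\wedge1)/s}+C\sqrt{N\bar R_n}.$$
So for polynomially large $d$, random exploration followed by this recommendation has simple regret bounded by a negative power of $n$ that does not depend on $d$. We do not claim that this power is optimal.

## 4. Main results II: lower bounds and the critical scale

### 4.1. Exact rates

We assume (P1)–(P3) in Sections 4.1 and 4.2. A scale slightly above $d^{-1/2}$ already fails at every nonzero function.

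**Theorem 2 (scales that are too large).** *There is $C_*$, depending only on the law of $A$, with the following property. Let $f_0(x)=g_0(x_S)$ for a fixed $g_0\ne0$. If $\min(v,d)\ge C_*\log n$ and $n$ is large, then $R_n(f_0)\ge c\min(1,d/n)$, where $c$ may depend on $g_0$.*

The next theorem is our main result.

**Theorem 3 (exact rate).** *Let $d\le n^\Gamma$ and $n^{-\Gamma}\le\tau\le n^\Gamma$. Put*
$$r_n=\begin{cases}\varepsilon_n^2+\min\big\{d/n,\ (v^2/(nd))^\alpha\big\},& v\le\Gamma,\\[2pt] \varepsilon_n^2+\min\{d/n,\ 1\},& v\ge C_*\log n.\end{cases}$$
*In both cases, for every $\delta>0$ and all large $n$,*
$$n^{-\delta}r_n\le\bar R_n\le C(\log n)^{q\vee(s+1)}\,r_n .$$

Take $\tau=d^{-1/2}$ and $d\asymp n^\gamma$. If $\beta\le s/4$, the rate is minimax for every $\gamma$. If $\beta>s/4$, then $\bar R_n=n^{-e(\gamma)+o(1)}$ with the following exponent.

| Range of $\gamma$ | $e(\gamma)$ |
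|---|---|
| $\gamma\le\frac s{2\beta+s}$ | $\frac{2\beta}{2\beta+s}$ |
| $\frac s{2\beta+s}\le\gamma\le\frac{4\beta+s}{8\beta+s}$ | $1-\gamma$ |
| $\frac{4\beta+s}{8\beta+s}\le\gamma\le\frac{4\beta}{2\beta+s}$ | $\frac{2\beta(1+\gamma)}{6\beta+s}$ |
| $\gamma\ge\frac{4\beta}{2\beta+s}$ | $\frac{2\beta}{2\beta+s}$ |

The smallest value is $4\beta/(8\beta+s)$, so the exponent in Corollary 1 is sharp. The loss in the middle range can be avoided. Let
$$\tau_*=\min\big(d^{-1/2},\,d^{-1/4}n^{-1/2}\big).$$

**Corollary 2 (the adaptive scale).**

1. *If $\tau=\tau_*$, then $\bar R_n\le C\{\varepsilon_n^2\log^{s+1}n+\log^q(nd)/n\}$ for all $\beta,s,d$.*
2. *The same bound holds if $\tau$ is given its own independent prior satisfying the lower bound in (P1).*
3. *If $d\asymp n^\gamma$ and $\tau=n^\kappa\tau_*$ with $\gamma,\kappa>0$, then for every $s$ and all large enough $\beta$, we have $\bar R_n\ge n^c\varepsilon_n^2$ for large $n$.*

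A shared scale parameter, as in part 2, is used in [7, 9].

### 4.2. Prediction without contraction

**Theorem 4.** *Suppose that $1/\Gamma\le v\le\Gamma$ and $n^2\le d\le n^\Gamma$. Then $\bar R_n\le C\varepsilon_n^2\log^{s+1}n$. However, for every $\delta'>0$ there are $f_0=f_{0,n}\in\mathcal F$ such that*
$$\mathbb E_0\,\Pi\big(\|f-f_0\|_{L^2(\mu)}\le n^{-\delta'}\,\big|\,X,Y\big)\to0 .$$

Hence the rate in Theorem 1 cannot be deduced from a contraction rate for $f$.

### 4.3. Fixed amplitude

When the amplitude cannot decrease, the outcome depends on whether there is enough noise to absorb the irrelevant variance.

**Theorem 5.** *Assume (P1) and (P3), let $\theta>0$ be fixed, and let $1/\Gamma\le v\le\Gamma$.*

1. *If $\sigma_0^2\ge4\theta v\,\mathbb EA^2$, then $\bar R_n\le C\ell_n^{\,q\vee(s+1)}\{\varepsilon_n^2+\min(d/n,d^{-1/2})\}$ for large $n$.*
2. *There is $\sigma_*>0$, depending only on $\theta$, $\Gamma$ and the law of $A$, such that if $\sigma_0\le\sigma_*$, then $R_n(f_0)\ge c\min(1,d/n)-C/n$ for every $f_0\in\mathcal F$ and large $n$.*

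## 5. Discussion and open questions

*What the scaling achieves.* The choice $\tau\asymp d^{-1/2}$ keeps the irrelevant variance comparable to the relevant variance. By Theorems 1 and 2, this is what consistency for $d\ge n$ requires, up to a factor $\sqrt{\log n}$ in $\tau$. The variable selection problem is then paid for only through the $s$ active lengthscales. Optimal rates at all smoothness levels need the smaller scale $\tau_*$, or a learned shared scale.

*Limitations.* The risk $R_n$ is an average over sample sizes. Our upper bounds control the individual risk at most sample sizes $i\le n$, but not necessarily at $i=n$. The lower bounds concern the predictive distribution, and we do not prove them for the squared error of the posterior mean. The range $\Gamma<v<C_*\log n$ is not resolved.

*Open questions.* In Bayesian optimisation the hyperparameters are usually set at the posterior mode and the design is adaptive. Both changes need new arguments, since our proofs average over the prior and use the independence of the irrelevant coordinates. Matérn kernels are another natural extension.

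## 6. Proof of the main results

*Preliminaries.* For a set $B$ of hyperparameters and an event $\mathcal E$, Jensen's inequality and the data processing inequality give
$$\mathrm{KL}(P_0,M)\le-\log\Pi(B)+\sup_{\eta\in B}\mathrm{KL}(P_0,M_\eta), \tag{5}$$
$$\mathrm{KL}(P_0,M)\ge P_0(\mathcal E)\log\frac1{M(\mathcal E)}-\log2. \tag{6}$$

The order $\succeq$ is preserved by products of positive semidefinite kernels. If $K\succeq K'\succeq0$, a centred GP with covariance $K$ is, in law, the sum of one with covariance $K'$ and an independent one. In one dimension, $k_a$ has spectral measure $N(0,2a^2)$. Comparing spectral densities and integrating directly, we get
$$k_a\succeq\frac ba\,k_b\quad(a\ge b),\qquad \iint k_a\,d\mu\,d\mu\le\frac1a. \tag{7}$$

Let $\psi_H$ denote clipping to $[-H,H]$, and put $\Psi_{H,\sigma}(t)=\mathbb E\psi_H(t+\sigma\xi_1)$. This function is odd, increasing and 1-Lipschitz. We use the Hoeffding, Bernstein, chi-square and Gaussian concentration inequalities in their standard forms [3].

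### 6.1. Proof of Theorem 1 and Corollary 1

We use Theorem 6 and its notation $Q_2,Q_4,\nu$. Put $t_0=\min(1,\sigma_0^2/4)$. Take $1\le b\le n$, $t_0/n\le t\le t_0$ and a set $B'$. Let $B$ consist of those $\eta$ for which
$$a_S\in[b,2b]^s,\qquad a_{S^c}\in B',\qquad \theta\in[t,2t],\qquad 0\le\sigma^2+\nu-\sigma_0^2\le\sigma_0^2/\sqrt n .$$
On $B$ we have $\nu\le\theta\le\sigma_0^2/2$. The last condition therefore confines $\sigma^2$ to an interval of length $\sigma_0^2/\sqrt n$ inside $[\sigma_0^2/2,2\sigma_0^2]$. By (P1)–(P3),
$$-\log\Pi(B)\le C\ell_n^q-\log\Pi(a_{S^c}\in B').$$

*Bound (2).* Take $b=\varepsilon_n^{-1/\beta}$, $t=t_0$ and $B'=[(nd)^{-1/2},2(nd)^{-1/2}]^{d-s}$. Then $Q_2\le4/n$, $Q_4\le16/n^2$ and $-\log\Pi(B)\le Cd\ell_n^q$. Theorem 6 and (5) give $\bar R_n\le C(\varepsilon_n^2\log^{s+1}n+d\ell_n^q/n)$.

Alternatively, impose only $\theta\in[1/n,2/n]$ and $\sigma^2\in[\sigma_0^2,2\sigma_0^2]$. Under $M_\eta$, the covariance of $Y$ given $X$ then has eigenvalues in $[\sigma_0^2,2\sigma_0^2+2]$. So $\mathrm{KL}(P_0,M_\eta)\le Cn$, and (5) gives $\bar R_n\le C$.

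*Bound (3).* Take $B'=\{Q_2\le3v\,\mathbb EA^2,\ Q_4\le3v^2\,\mathbb EA^4/d\}$. By Markov's inequality it has probability at least $1/3$. Put
$$\bar\rho=1\wedge\max\Big\{\varepsilon_n^2,\Big(\frac{v^2}{nd}\Big)^\alpha\Big\},\qquad b=\bar\rho^{-1/(2\beta)},\qquad t=\frac{t_0b^s}{n\bar\rho}.$$
Since $\bar\rho\ge\varepsilon_n^2$, we have $b^s\le n\varepsilon_n^2\le n\bar\rho$, so $t$ is admissible. As $1/\alpha=3+s/(2\beta)$, we also have $v^2/(nd)\le C\bar\rho^3b^{-s}$. Thus on $B$,
$$b^{-2\beta}=\bar\rho,\qquad \frac{b^s}{n\theta}\le C\bar\rho,\qquad \frac{Q_4n\theta^2}{b^s}\le C\frac{v^2b^s}{nd\bar\rho^2}\le C\bar\rho .$$
Theorem 6 and (5) give (3).

*Bound (4).* Let $\rho=(v^2/(nd))^\alpha$. If $d/n\le\rho$, use (2). Otherwise $v^2/d\le\Gamma^2/(n\rho)$, and also $v^2/d=n\rho^{1/\alpha}\le Cn\rho^3$. Multiplying these bounds gives $v^2/d\le C\rho$, and we use (3).

For Corollary 1, apply (4) if $d\le n$ and (3) if $d>n$. In both cases use
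$$\min\{d/n,(nd)^{-\alpha}\}\le n^{-2\alpha/(1+\alpha)}=n^{-4\beta/(8\beta+s)}.\qquad\square$$

### 6.2. Proof of Theorem 2

Outside a set of prior mass $Ce^{-c(n\wedge d)}$, we have $\theta\le n$, and at least $cd$ indices satisfy $a_j\ge\tau$. For each such index, the one-dimensional kernel satisfies
$$\iint k_{a_j}\,d\mu\,d\mu\le\iint k_\tau\,d\mu\,d\mu\le e^{-c(\tau^2\wedge1)}.$$
Hence $\theta\iint k_a\,d\mu\,d\mu\le ne^{-c(v\wedge d)}\le1/n$ if $C_*$ is large. Lemma 1 with $\chi=1$ gives an event $\mathcal E_1$ with $P_0(\mathcal E_1)\to1$ and $M(\mathcal E_1)\le Ce^{-c(n\wedge d)}$. Apply (6). $\square$

### 6.3. A hard regression function

This construction is used for Theorems 3 and 4. Assume $v\le\Gamma$, and let $\rho$ satisfy
$$\varepsilon_n^2\le\rho\le\min(d/n,\,n^{-c_0})$$
for a fixed $c_0>0$. Fix a small $\delta>0$, take $n$ large, and put $m=\lceil3/\delta\rceil$. Let $b_1$ be the smallest multiple of $m+1$ with $b_1\ge\rho^{-1/(2\beta)}$. Define
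$$b=\lfloor n^{-\delta}b_1\rfloor,\qquad T=n^{1-(s+1)\delta}\rho,\qquad \Delta=\frac{vb^s}T,\qquad H=\log n .$$
For small $\delta$, both $b$ and $T$ grow polynomially, and $T\le n\wedge d$. Take
$$f_0(x)=L_0\Big\{1+b_1^{-\beta}\sum_{j\le s}\cos(\pi b_1x_j)\Big\}.$$
For a small constant $L_0>0$ we have $f_0\in\mathcal F$ and $f_0\ge L_0/2$.

We will show that the oscillation forces $a_1,\dots,a_s\ge b$, and that the constant term then forces a large amplitude. The prior must therefore contain a sizeable component that is locally linear in the irrelevant coordinates.

*Tame parameters.* Write $\tilde Y_i=Y_i-f_0(X_i)$ and $\mathcal E_0=\{\max_i|\tilde Y_i|\le H/4\}$, so that $P_0(\mathcal E_0)\to1$. Call $(f,\sigma)$ *tame* if $P_{f,\sigma}(|\tilde Y_1|>H/4)\le T/n$. If $(f,\sigma)$ is not tame, then $P_{f,\sigma}(\mathcal E_0)\le e^{-T}$. If it is tame, then
$$\mu(|f-f_0|>H/4)\le\frac{2T}n,\qquad 1-\frac Tn\le\Psi_{H,\sigma}'(t)\le1\quad\text{for }|t|\le H/4. \tag{8}$$
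The first bound follows from the symmetry of the noise. For the second, shifting a centred normal variable increases the probability that it leaves $[-H/4,H/4]$. Hence $\Pr(|\sigma\xi_1|>H/4)\le T/n$, while $\Psi_{H,\sigma}'(t)=\Pr(|t+\sigma\xi_1|<H)$.

*Locally linear functions.* Write $x=(u,z)$ with $u\in[-1,1]^s$. Let $\mathcal G=b^{-1}\mathbb Z^s\cap[-1,1]^s$ and $N=|\mathcal G|\asymp b^s$. For $t\in\mathcal G$ put $\phi_t(u)=e^{-b^2|u-t|^2}$. Then
$$\sum_t\phi_t\le C,\qquad\sum_t\phi_t^2\ge c,\qquad\int\phi_t\,d\mu\le\frac CN,\qquad\sum_t\phi_t\otimes\phi_t\preceq Ck_{(b,\dots,b)}. \tag{9}$$
For the last bound, note that $\phi_t=k_{(b,\dots,b)}(\cdot,t)$. The Gram matrix of these functions in the reproducing kernel Hilbert space (RKHS) has bounded row sums, hence bounded operator norm.

For arrays $w=(w_t)_{t\in\mathcal G}$ with $w_t\in\mathbb R^{d-s}$, define
$$\langle w,w'\rangle=\frac1N\sum_tw_t\cdot w_t',\qquad\|w\|^2=\langle w,w\rangle,\qquad h_w(x)=\sum_t\phi_t(u)\,w_t\cdot z .$$

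**Proposition 1.** *There are an event $\mathcal E\subset\mathcal E_0$ with $P_0(\mathcal E)\to1$ and a set $\mathcal H$ of hyperparameters such that:*

1. *$\int_{\mathcal H^c}M_\eta(\mathcal E)\,d\Pi(\eta)\le Ce^{-cT}$.*
2. *For $\eta\in\mathcal H$, a draw from $\Pi_\eta$ can be written $f=G+\omega h_\gamma$. Here $\omega\ge0$ is a deterministic continuous function, and $G$ is independent of the array $\gamma$. For a set $J$ of $|J|\asymp d$ irrelevant coordinates, the entries $\gamma_{tj}$ with $j\in J$ are i.i.d. $N(0,\vartheta)$, where $\vartheta\asymp\Delta/d$. The other entries vanish. With probability at least $1-Ce^{-cd}$,*
$$\mu\big(\omega\ge1,\ h_\gamma^2\ge c\Delta\big)\ge c. \tag{10}$$

*Proof.* Let $d_1=\lceil d\,\Pi(1\le A\le2)/4\rceil$. Outside a set of prior mass $Ce^{-cT}$, we have $\theta\le n$, and at least $d_1$ indices $j>s$ satisfy $\tau\le a_j\le2\tau$. We put the exceptional set in $\mathcal H^c$. For the remaining $\eta$, let $J$ consist of the first $d_1$ such indices. We take $\mathcal E=\mathcal E_0\cap\mathcal E_1\cap\mathcal E_2$, where $\mathcal E_1$ comes from Lemma 1 and $\mathcal E_2$ is defined next.

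*Step 1: some relevant $a_j$ is below $b$.* Cut $[-1,1]$ into $2b_1$ intervals of length $1/b_1$, labelled cyclically $0,\dots,m$. For $j\le s$, set
$$\varphi_j(x)=2^{-m}\binom ml\cos(\pi b_1x_j)\quad\text{if $x_j$ lies in an interval labelled $l$}.$$
Let $\mathcal A_j$ be the set of $x$ for which this label is $0$. With $e_j$ the $j$th unit vector, define for $x\in\mathcal A_j$
$$D_jF(x)=2^{-m}\sum_{l=0}^m(-1)^l\binom mlF(x+le_j/b_1).$$
For bounded $F$,
$$\int F\varphi_j\,d\mu=\int_{\mathcal A_j}\cos(\pi b_1x_j)\,D_jF\,d\mu. \tag{11}$$
Since $D_jf_0=L_0b_1^{-\beta}\cos(\pi b_1x_j)$, we get $\int f_0\varphi_j\,d\mu=3\kappa_1$, where $\kappa_1=L_0b_1^{-\beta}/(6(m+1))\asymp\sqrt\rho$. Let
$$\mathcal E_2=\Big\{\max_{j\le s}\Big|\frac1n\sum_i\psi_H(\tilde Y_i)\varphi_j(X_i)\Big|\le\kappa_1\Big\}.$$
For large $n$ we have $n\kappa_1^2/(2H^2)\ge T$, so Hoeffding's inequality gives $P_0(\mathcal E_2)\to1$.

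Suppose $a_j<b$ for some $j\le s$. Let $W\sim N(0,2a_j^2)$. By the spectral representation,
$$\operatorname{Var}D_jf(x)=\theta\,\mathbb E\sin^{2m}\Big(\frac W{2b_1}\Big)\le Cn^{1-2m\delta}\le n^{-4}.$$
Put $I=\int_{\mathcal A_j}|D_jf|\,d\mu$. Jensen's inequality gives $\mathbb Ee^{n^4I^2/4}\le\sqrt2$, so $\Pi_\eta(I>1/n)\le\sqrt2e^{-n^2/4}$.

Now let $(f,\sigma)$ be tame with $I\le1/n$, and put $F=\Psi_{H,\sigma}(f-f_0)$. By (8), outside a subset of $\mathcal A_j$ of measure $2T/n$, we have $|f-f_0|\le H/4$ at all the points $x+le_j/b_1$. There $|D_jF+D_jf_0|\le|D_jf|+HT/n$, again by (8). On the exceptional subset, $|D_jF+D_jf_0|\le2H$. Hence (11) gives
$$\int F\varphi_j\,d\mu\le-3\kappa_1+\frac1n+\frac{5HT}n\le-2\kappa_1 ,$$
where we used $1/n\le T/n\le\rho\le n^{-c_0}$. The left side is the mean of the $j$th statistic in $\mathcal E_2$, so $P_{f,\sigma}(\mathcal E_2)\le e^{-T}$. Including the parameters that are not tame, we obtain $M_\eta(\mathcal E)\le Ce^{-T}$.

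*Step 2: the effective amplitude is small.* Suppose now that $a_1,\dots,a_s\ge b$. Let $y$ collect the irrelevant coordinates outside $J$, and let $K(y,y')$ be the corresponding factor of $k_a$. We make no assumption on its lengthscales.

Since $f_0\ge L_0/2$, the number $\kappa$ of Lemma 1 is at least a constant $4\epsilon>0$. Apply Lemma 2 to $K$ and $\epsilon$ to obtain $\chi,\lambda,g$, and put
$$V=\theta\lambda\prod_{j\le s}a_j^{-1}.$$
By (7), $\theta\iint\chi(y)\chi(y')k_a\,d\mu\,d\mu\le V$. If $V\le1/T$, Lemma 1 gives $M_\eta(\mathcal E_1)\le2e^{-cT}$.

Let $\mathcal H$ consist of the remaining $\eta$, for which $a_1,\dots,a_s\ge b$ and $V>1/T$. Part 1 follows.

*Step 3: the decomposition.* Let $\eta\in\mathcal H$, and put $\Omega(z)=\exp(-\sum_{j\in J}a_j^2z_j^2)\ge e^{-4\Gamma}$. Keeping only the linear term of the exponential series gives
$$k_{a_J}=(\Omega\otimes\Omega)\exp\Big(2\sum_{j\in J}a_j^2z_jz_j'\Big)\succeq2\tau^2(\Omega\otimes\Omega)\sum_{j\in J}z_jz_j' .$$
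By (7) and (9), the factor of $k_a$ in $u$ dominates $c\prod_{j\le s}(b/a_j)\sum_t\phi_t\otimes\phi_t$. Also $K\succeq g\otimes g$. Put $\omega=e^{4\Gamma}\Omega g/\sqrt\lambda$. Multiplying the three bounds and using $V>1/T$, we find
$$\theta k_a\succeq\vartheta\sum_{t\in\mathcal G}\sum_{j\in J}(\omega\phi_tz_j)\otimes(\omega\phi_tz_j),\qquad\vartheta=\frac{cb^s\tau^2}T=\frac{c\Delta}d .$$
This gives the decomposition.

Finally, $h_\gamma=\sum_{j\in J}z_jW_j(u)$, where the processes $W_j=\sum_t\gamma_{tj}\phi_t$ are i.i.d. with pointwise variance at least $c\vartheta$. By Lemma 3, with probability at least $1-2e^{-d_1/16}$, we have $h_\gamma^2\ge c\Delta$ on a set of $(u,z_J)$ of measure at least $1/24$. Moreover $\omega\ge1$ whenever $g(y)^2\ge\lambda$, which holds on a set of $y$ of measure at least $\epsilon$. Since $\mu$ is a product measure, (10) follows. $\square$

### 6.4. Proof of Theorem 3

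The upper bounds are (2) and (4). If $v\ge C_*\log n$, the lower bound follows from (1) and Theorem 2, because $d/n\le\varepsilon_n^2$ when $d<C_*\log n$ and $n$ is large.

Let $v\le\Gamma$ and $\rho=\min\{d/n,(v^2/(nd))^\alpha\}$. By (1) we may assume $\rho\ge\varepsilon_n^2$, so Section 6.3 applies with $c_0=\alpha/2$. We will add a test that detects the component $\omega h_\gamma$.

We have $v^2/(nd)\ge\rho^{1/\alpha}\ge\rho^3b_1^{-s}$. Therefore
$$\frac{n^2\Delta^2}{Nd}\asymp\frac{n^2v^2b^s}{dT^2}\ge c\,\frac{n^{3-s\delta}\rho^3}{T^2}=cn^{(2s+3)\delta}T .$$
Since $Nd\ge T$, it follows for large $n$ that
$$\frac{n^2\Delta^2}{Nd}\ge n^{2\delta}T,\qquad n\Delta\ge n^\delta T. \tag{12}$$

Define the array $w=w(f,\sigma)$ by
$$w_t=N\int\Psi_{H,\sigma}(f-f_0)\,\phi_t(u)\,z\,d\mu .$$
Then $\langle w',w\rangle=\int h_{w'}\Psi_{H,\sigma}(f-f_0)\,d\mu$ for every array $w'$.

*Step 1: $w$ is large under the prior.* Fix $\eta\in\mathcal H$. For a small constant $c_1$, let $\mathcal B$ be the set of $f$ such that $(f,\sigma)$ is tame and $\|w(f,\sigma)\|^2<c_1\Delta$.

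Let $f=G+\omega h_\gamma$ and $f'=G+\omega h_{\gamma'}$, where $\gamma'$ is an independent copy of $\gamma$. Conditioning on $G$ and using Jensen's inequality gives
$$\Pi_\eta(\mathcal B)^2\le\Pr(f\in\mathcal B,\ f'\in\mathcal B).$$
The difference $\tilde\gamma=\gamma-\gamma'$ has the law of $\sqrt2\gamma$. With probability at least $1-Ce^{-cd}$ it satisfies (10) and, by a chi-square bound, $\|\tilde\gamma\|^2\le C\Delta$.

Suppose that these two properties hold and that $f,f'\in\mathcal B$. We have
$$\langle\tilde\gamma,w(f,\sigma)-w(f',\sigma)\rangle=\int h_{\tilde\gamma}\,\{\Psi_{H,\sigma}(f-f_0)-\Psi_{H,\sigma}(f'-f_0)\}\,d\mu .$$
The integrand is nonnegative everywhere, because $f-f'=\omega h_{\tilde\gamma}$ with $\omega\ge0$ and $\Psi_{H,\sigma}$ is increasing. By (8), it is at least $\omega h_{\tilde\gamma}^2/2$ outside a set of measure $4T/n=o(1)$. By (10), the integral is then at least $c\Delta$. By Cauchy–Schwarz, the left side is at most $C\sqrt{c_1}\,\Delta$. For small $c_1$ this is a contradiction. Hence
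$$\Pi_\eta(\mathcal B)\le Ce^{-cd}. \tag{13}$$

*Step 2: a large $w$ is detected.* We use a split-sample version of the quadratic statistics of nonparametric testing [12]. Let $n'=\lfloor n/2\rfloor$, write $X_i=(U_i,Z_i)$, and set
$$\hat w_t=\frac N{n'}\sum_{i\le n'}\psi_H(\tilde Y_i)\phi_t(U_i)Z_i .$$
Define $\hat w'$ in the same way from the next $n'$ observations. Both are unbiased for $w$ under $P_{f,\sigma}$. With $\Lambda=H^2\sqrt{Nd/n}$, put
$$\mathcal E_3=\Big\{\max_t|\hat w_t|\le\Lambda,\quad\langle\hat w,\hat w'\rangle\le c_1\Delta/4\Big\}.$$

For any array $w'$ and fixed $u$, the variable $h_{w'}(u,Z)$ is sub-Gaussian with variance proxy $|\sum_t\phi_t(u)w'_t|^2$. By (9), this proxy is at most $C\max_t|w'_t|^2$, and its average over $u$ is at most $C\|w'\|^2$.

Condition on the first half of the sample, and suppose $\max_t|\hat w_t|\le\Lambda$. Then $\langle\hat w,\hat w'\rangle$ is an average of $n'$ i.i.d. variables $\psi_H(\tilde Y_i)h_{\hat w}(X_i)$. They have mean $\langle\hat w,w\rangle$ and sub-Gaussian norm at most $CH\Lambda$. By (12), the conditional probability that
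$$|\langle\hat w,\hat w'\rangle-\langle\hat w,w\rangle|\ge c_1\Delta/4 \tag{14}$$
is at most $2\exp\{-cn^2\Delta^2/(H^6Nd)\}\le2e^{-T}$.

Under $P_0$ we have $w=0$. Each entry of $\hat w$ is then an average of centred variables bounded by $NH$, with variance at most $CNH^2$. Since $N\le Cn^{s/(2\beta+s)}$, Bernstein's inequality bounds the entry by $H^2\sqrt{N/n}$ with probability at least $1-2e^{-cH^2}$. A union bound over at most $Nd$ entries, together with the bound for (14), gives $P_0(\mathcal E_3)\to1$.

Now suppose $\|w\|^2\ge c_1\Delta$. The variable $\langle\hat w,w\rangle$ is an average of $n'$ copies of $\zeta=\psi_H(\tilde Y_1)h_w(X_1)$, whose mean is $\|w\|^2$. Testing against unit vectors and using (9) gives $|w_t|\le CH$. The sub-Gaussian bounds above therefore yield, for integers $p\ge2$,
$$\mathbb E|\zeta|^p\le p!\,(CH^2)^{p-1}\|w\|^2 .$$
By Bernstein's inequality and (12),
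$$P_{f,\sigma}\big(\langle\hat w,w\rangle\le\|w\|^2/2\big)\le e^{-cn\|w\|^2/H^2}\le e^{-T}.$$
Outside this event, $\mathcal E_3$ implies (14). Thus $P_{f,\sigma}(\mathcal E_3)\le3e^{-T}$.

*Conclusion.* Let $\eta\in\mathcal H$. If $f\notin\mathcal B$, then either $(f,\sigma)$ is not tame or $\|w\|^2\ge c_1\Delta$. In both cases $P_{f,\sigma}(\mathcal E\cap\mathcal E_3)\le3e^{-T}$. With (13) and part 1 of Proposition 1, this gives
$$M(\mathcal E\cap\mathcal E_3)\le Ce^{-cT},\qquad P_0(\mathcal E\cap\mathcal E_3)\to1 .$$
By (6), $R_n(f_0)\ge cT/n=cn^{-(s+1)\delta}\rho$. Since $\delta$ is arbitrarily small, the theorem follows. $\square$

### 6.5. Proof of Corollary 2

For $\tau\in[\tau_*/2,\tau_*]$ we have $v\le1$ and $v^2/d\le n^{-2}$. Hence $(v^2/(nd))^\alpha\le n^{-3\alpha}\le\varepsilon_n^2$, and (3) gives part 1. For part 2, apply (5) with $\tau$ as the hyperparameter. Restricting it to this interval costs at most $C\log^q(nd)$.

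In part 3, $v$ is of the order of a power of $n$, so Theorem 3 applies. If $v\to\infty$, then $r_n\ge\min(1,d/n)$. If $v$ is bounded, then $\tau_*=d^{-1/4}n^{-1/2}$ for large $n$, and $v^2/(nd)=n^{4\kappa-3}$. Since $\alpha<1/3$, in both cases $r_n\ge n^{-1+c'}$ for some $c'>0$ that does not depend on $\beta$. This exceeds $\varepsilon_n^2=n^{-1+s/(2\beta+s)}$ by a power of $n$ when $\beta$ is large. $\square$

### 6.6. Proof of Theorem 4

The risk bound follows from (3). For the second claim we compare prior masses, as in [5]. Apply Section 6.3 with $\rho=n^{(s+2)\delta}\varepsilon_n^2$. Then $T=n^{1+\delta}\varepsilon_n^2$ and $\Delta\ge n^{-C'\delta}$, where $C'$ depends only on $\beta$ and $s$. Choose $\delta$ so small that $C'\delta<\delta'$.

Let $\mathcal U=\{f:\|f-f_0\|_{L^2(\mu)}\le n^{-\delta'}\}$. For $\eta\in\mathcal H$, Anderson's inequality (given $G$) and (10) show that
$$\Pi_\eta(\mathcal U)\le\Pr\big(\|\omega h_\gamma\|_{L^2(\mu)}\le n^{-\delta'}\big)\le Ce^{-cd}.$$
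Write $\mathcal L=dM/dP_0$. By Bayes' formula and part 1 of Proposition 1, for some $c_2>0$,
$$\mathbb E_0\big[\Pi(\mathcal U\mid X,Y)\,\mathcal L\,1_{\mathcal E}\big]=\int_{\mathcal U}P_{f,\sigma}(\mathcal E)\,d\Pi\le Ce^{-c_2T}.$$
Also $\mathbb E_0(-\log\mathcal L)_+\le\mathrm{KL}(P_0,M)+1=o(T)$, by the risk bound. So $\mathcal L\ge e^{-c_2T/2}$ with probability tending to one. Since $P_0(\mathcal E)\to1$, the claim follows. $\square$

### 6.7. Proof of Theorem 5

*Part 1.* Repeat Section 6.1 without the restriction on $\theta$. For both choices of $B'$ and large $n$, we have $\nu\le2\theta Q_2/3\le\sigma_0^2/2$. The first choice gives the term $d/n$ as before. With the second choice, take $b^s=\max(n\varepsilon_n^2,n/\sqrt d)$. Then $Q_4(1+n\theta^2b^{-s})\le Cd^{-1/2}$, and Theorem 6 gives the term $d^{-1/2}$.

*Part 2.* We may assume that $d$ exceeds a large constant. Let $\mathcal E'$ be the event that $|Y_i-f_0(X_i)|>4\sigma_0$ for at most $n/400$ indices. Then $P_0(\mathcal E')\to1$. Let
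$$\mathcal B'=\{f:\mu(|f-f_0|>4\sigma_0)<1/60\}.$$
If $f\notin\mathcal B'$, each residual exceeds $4\sigma_0$ in absolute value with probability at least $1/120$. Hence $P_{f,\sigma}(\mathcal E')\le e^{-cn}$.

Outside a set of prior mass $Ce^{-cd}$, define $J$ and $\Omega$ as in the proof of Proposition 1. The lower bound for $k_{a_J}$ in Step 3 gives
$$f=G+\sqrt{2\theta}\,\tau\,\Omega\sum_{j\in J}z_jW_j .$$
Here the $W_j$ are i.i.d. GPs of unit variance in the coordinates outside $J$, independent of $G$. Form $f'$ by resampling the $W_j$. By Lemma 3, with probability at least $1-Ce^{-cd}$, we have $|f-f'|\ge c_3$ on a set of measure $1/24$. The constant $c_3$ depends only on $\theta$, $\Gamma$ and the law of $A$.

If $f,f'\in\mathcal B'$, then $\mu(|f-f'|>8\sigma_0)<1/30$. For $8\sigma_0<c_3$ these statements are incompatible, so $\Pi_\eta(\mathcal B')^2\le Ce^{-cd}$. Thus $M(\mathcal E')\le Ce^{-c(n\wedge d)}$, and (6) concludes the proof. $\square$

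## 7. A dimension-dependent bound for the marginal likelihood

For $f_0\in\mathcal F$ with active set $S$, put $Q_p=\sum_{j\notin S}a_j^p$.

**Theorem 6.** *Let $n\ge3$ and $b\ge1$. Suppose that $a_S\in[b,2b]^s$, $Q_2\le\Gamma$, $\theta\le\Gamma$ and $\sigma^2\ge\sigma_0^2/2$. There is a continuous function $\nu=\nu(a_{S^c},\theta)$, with $0\le\nu\le\theta\min(1,2Q_2/3)$, such that*
$$\frac{\mathrm{KL}(P_0,M_\eta)}n\le C\Big\{b^{-2\beta}+\frac{b^s}n\Big(\log^{s+1}n+\frac1\theta\Big)+Q_4\Big(1+\frac{n\theta^2}{b^s}\Big)+(\sigma^2+\nu-\sigma_0^2)^2\Big\}.$$

The sum $Q_2$ only has to be bounded. The error depends on $Q_4$, which is of order $v^2/d$ under the prior.

We need one published approximation result: Lemma 2 in the supplement of [6], which refines results of [2, 21]. It states that if $g_0$ has $\beta$-Hölder norm at most $L$ and $a_S\in[b,2b]^s$, then the RKHS $\mathbb H$ of $k_{a_S}$ contains a function $h$ with
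$$\|h-g_0\|_\infty\le Cb^{-\beta},\qquad\|h\|_{\mathbb H}^2\le Cb^s, \tag{15}$$
where $C$ depends only on $\beta,s,L$.

*Proof.* Write $X_i=(U_i,Z_i)$ for the coordinates in $S$ and $S^c$. Let $K=k_{a_{S^c}}$, and let $Z,Z'$ be independent copies of $Z_1$. Define
$$m(z)=\mathbb EK(z,Z'),\qquad\bar m=\mathbb Em(Z),\qquad K^\perp=K-\frac{m\otimes m}{\bar m}.$$
The kernel $K^\perp$ is the covariance of a GP with kernel $K$ conditioned on its integral. So $K^\perp\succeq0$, and in particular $m^2\le\bar m$. Jensen's inequality gives $\bar m\ge e^{-2Q_2/3}\ge c$. Set
$$\nu=\theta\,\mathbb EK^\perp(Z,Z)=\theta\Big(1-\frac{\mathbb Em^2}{\bar m}\Big)\le\theta(1-\bar m).$$

The variable $K(Z,Z')$ is a product of independent factors in $[0,1]$, and the $j$th factor has variance at most $4a_j^4$. Hence $\operatorname{Var}K(Z,Z')\le4Q_4$. Positive semidefinite kernels have a nonnegative $L^2$ inner product, so
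$$\mathbb EK^2\ge\mathbb E(K^\perp)^2+(\mathbb Em^2/\bar m)^2\ge\mathbb E(K^\perp)^2+\bar m^2.$$
Using also $K^\perp(z,z)=1-m(z)^2/\bar m$, we obtain
$$\mathbb EK^\perp(Z,Z')^2\le4Q_4,\qquad\operatorname{Var}m(Z)\le4Q_4,\qquad\operatorname{Var}K^\perp(Z,Z)\le CQ_4. \tag{16}$$

Under $M_\eta$ and given the design, $Y\sim N(0,\Sigma_1+\Sigma_2)$, where
$$(\Sigma_1)_{ii'}=\theta k_{a_S}(U_i,U_{i'})\frac{m(Z_i)m(Z_{i'})}{\bar m},\qquad(\Sigma_2)_{ii'}=\theta k_{a_S}(U_i,U_{i'})K^\perp(Z_i,Z_{i'})+\sigma^21_{i=i'}.$$
Here $\Sigma_1\succeq0$ and $\Sigma_2\succeq\sigma^2I$. Let $\mathbf f=(f_0(X_i))_i$. By the formula for the divergence between Gaussian laws, twice the conditional divergence is at most
$$\mathbf f^\top(\Sigma_1+\sigma^2I)^{-1}\mathbf f+\log\det\Big(I+\frac{\Sigma_1}{\sigma^2}\Big)+\Big\{\sigma_0^2\operatorname{tr}\Sigma_2^{-1}-n+\log\det\frac{\Sigma_2}{\sigma_0^2}\Big\}. \tag{17}$$

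*First term.* It equals the minimum of $\|F\|^2+\sigma^{-2}\sum_i(F-f_0)^2(X_i)$ over the RKHS of the kernel defining $\Sigma_1$. Take $F(u,z)=h(u)m(z)/\bar m$, with $h$ from (15). Then $\|F\|^2\le Cb^s/(\theta\bar m)$. By (15) and (16), $\|F-f_0\|_{L^2(\mu)}^2\le C(b^{-2\beta}+Q_4)$. The expectation of the first term is thus at most $C(b^s/\theta+nb^{-2\beta}+nQ_4)$.

*Second term.* Let $\mathbf K$ be the Gram matrix of $k_{a_S}$. Then $\Sigma_1=\theta D\mathbf KD$ for a diagonal matrix $D$ with $D^2\preceq I$. So the term is at most $\log\det(I+\theta\mathbf K/\sigma^2)$, which is at most $Cb^s\log^{s+1}n$ by Lemma 4.

*Third term.* Apply $1/t-1+\log t\le(t-1)^2/t$ to the eigenvalues of $\Sigma_2/\sigma_0^2$, which are at least $1/2$. The term is at most $C\|\Sigma_2-\sigma_0^2I\|_F^2$. By (7), $\mathbb Ek_{a_S}(U_1,U_2)^2\le b^{-s}$. Since $U_i$ and $Z_i$ are independent, (16) gives
$$\mathbb E\|\Sigma_2-\sigma_0^2I\|_F^2\le4n^2\theta^2b^{-s}Q_4+CnQ_4+n(\sigma^2+\nu-\sigma_0^2)^2 .$$
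Taking expectations in (17) proves the theorem. $\square$

**Remark 2.** With other constants, Theorems 1 and 6 hold for any design on $[-1,1]^d$ in which $X_S$ has a bounded density and the remaining coordinates are independent of $X_S$ and of each other. The proof is the same.

## Appendix: auxiliary lemmas

**Lemma 1.** *Let $\kappa=\int\Psi_{1,\sigma_0}(|f_0|)\,d\mu>0$ and*
$$\mathcal E_1=\Big\{\frac1n\sum_i\psi_1(Y_i)\operatorname{sgn}f_0(X_i)\ge\frac{3\kappa}4\Big\}.$$
*Then $P_0(\mathcal E_1^c)\le e^{-n\kappa^2/32}$. Suppose that $0\le\chi\le1$, $\int(1-\chi)\,d\mu\le\kappa/4$ and $\theta\iint(\chi\otimes\chi)k_a\,d\mu\,d\mu\le V$. Then*
$$M_\eta(\mathcal E_1)\le e^{-\kappa^2/(32V)}+e^{-n\kappa^2/32}.$$

*Proof.* The statistic has mean $\kappa$ under $P_0$, so the first claim is Hoeffding's inequality.

Let $F(f)=\int\Psi_{1,\sigma}(f)\operatorname{sgn}(f_0)\chi\,d\mu$. This functional is odd, so it is centred under $\Pi_\eta$. Let $h$ belong to the RKHS $\mathbb H$ of $\theta k_a$. The reproducing property, Cauchy–Schwarz and the pointwise positivity of $k_a$ give
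$$|F(f+h)-F(f)|\le\int h\operatorname{sgn}(h)\chi\,d\mu\le\|h\|_{\mathbb H}\sqrt V .$$
By Gaussian concentration, $\Pi_\eta(F>\kappa/4)\le e^{-\kappa^2/(32V)}$. If $F(f)\le\kappa/4$, the statistic has mean at most $\kappa/2$ under $P_{f,\sigma}$, and Hoeffding's inequality applies again. $\square$

**Lemma 2.** *Let $K$ be a continuous, pointwise positive, positive semidefinite kernel on a cube with uniform law $\mu$, and let $0<\epsilon<1$. There are $0\le\chi\le1$ with $\int\chi\,d\mu=1-\epsilon$ and a continuous $g\ge0$ such that, with $\lambda=\iint(\chi\otimes\chi)K\,d\mu\,d\mu$,*
$$K\succeq g\otimes g,\qquad\mu(g^2\ge\lambda)\ge\epsilon .$$

*Proof.* Write $K\chi=\int K(\cdot,y)\chi(y)\,d\mu(y)$. Choose $\chi$ to minimise $\int\chi K\chi\,d\mu$ over the convex, weakly compact set $\{0\le\chi\le1,\ \int\chi\,d\mu=1-\epsilon\}$. The minimum is $\lambda>0$. The function $g=K\chi/\sqrt\lambda$ is nonnegative and has RKHS norm one, so $K\succeq g\otimes g$.

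Suppose that $B=\{K\chi<\lambda\}$ has measure greater than $1-\epsilon$. Then $\chi'=(1-\epsilon)1_B/\mu(B)$ is admissible and $\int\chi'K\chi\,d\mu<\lambda$. This contradicts first-order optimality of $\chi$. Hence $\{g^2\ge\lambda\}=B^c$ has measure at least $\epsilon$. $\square$

**Lemma 3.** *Let $W_1,\dots,W_r$ be i.i.d. continuous centred GPs on a cube, with pointwise variance at least $\varsigma^2$. Let $z$ range over $[-1,1]^r$. With probability at least $1-2e^{-r/16}$, the set*
$$\Big\{(y,z):\Big(\sum_jz_jW_j(y)\Big)^2\ge\frac{r\varsigma^2}{12}\Big\}$$
*has uniform measure at least $1/24$.*

*Proof.* For each $y$, a chi-square bound gives $\Pr(\sum_jW_j(y)^2<r\varsigma^2/2)\le e^{-r/16}$. By Markov's inequality, with the stated probability we have $\sum_jW_j(y)^2\ge r\varsigma^2/2$ on a set of $y$ of measure at least $1/2$.

For a fixed vector $w$ and uniform $Z$, we have $\mathbb E(w\cdot Z)^2=|w|^2/3$ and $\mathbb E(w\cdot Z)^4\le3(|w|^2/3)^2$. The Paley–Zygmund inequality gives $\Pr((w\cdot Z)^2\ge|w|^2/6)\ge1/12$. Apply this with $w=(W_j(y))_j$. $\square$

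**Lemma 4.** *Let $\mathbf K$ be the Gram matrix of $k_a$ at $n\ge3$ points of $[-1,1]^s$, where $a\in[b,2b]^s$ and $b\ge1$. For $0\le t\le\Gamma$, we have $\log\det(I+t\mathbf K)\le Cb^s\log^{s+1}n$.*

*Proof.* Partition the cube into at most $Cb^s$ cells on which the vector $y=(a_j(u_j-u_j^\circ))_j$ satisfies $|y|^2\le1/2$, where $u^\circ$ is the centre of the cell. By Fischer's inequality, the log-determinant is at most the sum of those of the diagonal blocks.

On one cell,
$$k_a(u,u')=e^{-|y|^2-|y'|^2}\sum_{l\ge0}\frac{(2y\cdot y')^l}{l!},$$
and each term is positive semidefinite. Let $l_0=\lceil\log n\rceil$. The terms with $l<l_0$ give a matrix of rank at most $l_0^s$ and trace at most $n$. The remaining terms give a matrix of trace at most $2n/l_0!\le C$. Each block therefore contributes at most $l_0^s\log(1+tn)+Ct$. $\square$
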